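# Clustered nodal solutions of the planar Hénon problem by direct minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladiali and Yang constructed sign-changing solutions of the planar Hénon problem with large exponent in which $k$ negative peaks collapse onto one positive peak. Their proof is a Lyapunov–Schmidt reduction. We give a short proof of their theorem by minimization on the nodal Nehari set. The main step is to complete one square in the Dirichlet norm. No correction terms or linearized operators are needed. The argument also shows that every least energy $k$-symmetric nodal solution is a cluster of this kind.

## 1. Introduction

We study, for $\alpha\ge0$ and $p\to\infty$, the problem
$$-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
Here $\Omega\subset\mathbb R^2=\mathbb C$ is a smooth bounded domain that contains $0$ and is invariant under $x\mapsto\bar x$ and $x\mapsto e^{2\pi i/k}x$. The space $H^1_{0,k}(\Omega)$ consists of the functions in $H^1_0(\Omega)$ invariant under both maps. Put $a=2+\alpha$. The integer $k$ satisfies
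$$\frac{3a}2<k\le\Big\lceil\frac a2\,t\Big\rceil-1,\qquad t=1+\frac{2\sqrt e}{\bar t}\approx5.187, \tag{2}$$
where $\bar t$ is the root of $2\sqrt e\log\bar t+\bar t=0$. Define
$$\eta=\frac{2a}{2k-a},\qquad L=\log\frac1\eta,\qquad A=\sqrt e\;\eta^{-\frac{8ka}{(2k+a)^2}},$$
$$b_k=\frac1{2a}\Big(1+\frac{16kaL}{(2k+a)^2}\Big),\qquad c_k=\frac1{4k}\Big(1+\frac{2(2k-a)^2L}{(2k+a)^2}\Big),\qquad r_k=\frac{2(2k-a)L}{(2k+a)^2}.$$
Let $\delta=e^{-b_kp}$ and $\beta=e^{-c_kp}$. For $\xi\in\mathbb C$, the functions
$$U_1=\log\frac{2a^2\delta^a}{(|x|^a+\delta^a)^2},\qquad U_2=\log\frac{8k^2\beta^{2k}}{(|x^k-\xi|^2+\beta^{2k})^2}$$
solve $-\Delta U_1=|x|^\alpha e^{U_1}$ and $-\Delta U_2=|x|^{2k-2}e^{U_2}$. Let $PU\in H^1_0(\Omega)$ be defined by $\Delta PU=\Delta U$, and set
$$W_\xi=\frac Ap\,(PU_1-\eta\,PU_2).$$
We write $u_\pm=\max(\pm u,0)$.

**Theorem 1.** *For all large $p$ there are a sign-changing solution $u=u_p\in H^1_{0,k}(\Omega)$ of (1) and a positive number $\rho_p=e^{-(r_k+o(1))p}$ such that, with $\xi=\rho_p^k$, the following hold as $p\to\infty$.*

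(i) *$u=W_\xi+o(1/p)$ in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$.*

(ii) *$p|u|^{p+1}\to0$ locally uniformly in $\overline\Omega\setminus\{0\}$.*

(iii) *The positive and negative parts satisfy*
$$p\int_\Omega|x|^\alpha u_+^{p+1}\to4\pi aA^2=4\pi ae\,\eta^{-\frac{16ka}{(2k+a)^2}},\qquad p\int_\Omega|x|^\alpha u_-^{p+1}\to8\pi k\eta^2A^2=8\pi ke\,\eta^{\frac{2(2k-a)^2}{(2k+a)^2}}.$$

(iv) *$\|u-W_\xi\|_{L^\infty(\Omega)}+\sqrt p\,\|\nabla(u-W_\xi)\|_{L^2(\Omega)}\to0$.*

(v) *$u<0$ in $\Omega$ near $\partial\Omega$.*

For $\alpha>0$, parts (i)–(iii) give the whole of Theorem 1.1 of Gladiali and Yang [GY]. In their notation, $\tau_p=A/p$ and $\eta_p=\eta$. Their prefactors $B_k,C_k,R_k$ are absorbed by the $o(1)$ in their exponents, and we take them equal to $1$. Part (iv) describes the cluster itself: it shows that the expansion holds across the peaks.

**Theorem 2.** *Let $u_p$ have least energy among the sign-changing solutions of (1) in $H^1_{0,k}(\Omega)$. After replacing $u_p$ by $-u_p$ if necessary, (i)–(v) hold for some $\xi=\xi_p\in\mathbb C$ with $|\xi_p|^{1/k}=e^{-(r_k+o(1))p}$. This remains true if the reflection symmetry is dropped from both the domain and the function space.*

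### Previous results

The case $\alpha=0$, $k=4,5$ of (i)–(iii) is due to Battaglia, Ianni and Pistoia [BIP], and [GY] extends their method to $\alpha>0$. Both papers state (i) in $L^\infty_{\rm loc}$. To my knowledge, these are the only earlier proofs. They require:

- four correction profiles and a nonlinear system for the parameters;
- weighted error estimates in three regions;
- nondegeneracy of the bubbles and an invertibility theory for the linearized operator;
- a contraction argument and the expansion of a reduced energy.

For $\alpha=0$, Wang, Wei, Wu and Zhao [WWWZ] recently obtained necessary conditions for such clusters by a bubble-tree analysis.

Least energy $k$-symmetric nodal solutions in the disc were studied in [GI, AG, GS]. They are nonradial for large $p$, and their nodal set was known to avoid the boundary when $k$ is in an upper part of the range (2). Their relation to the clustered solutions is discussed, but not settled, in [BIP, GY].

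### What is new

The main contribution is the proof, which uses none of the steps listed above. Its tools are Rellich's theorem, the Poincaré–Miranda theorem, standard facts about the Dirichlet Laplacian, and the Sobolev inequality
$$\|v\|_{L^q(\Omega)}\le C\sqrt q\,\|\nabla v\|_{L^2(\Omega)}\qquad(v\in H^1_0(\Omega),\ q\ge2), \tag{3}$$
with $C$ independent of $q$ (see, for example, [RW]). Theorem 2 also appears to be new. Together with (v), it answers the question about nodal lines raised in the introduction of [GY].

The idea is as follows. A function of low energy on the nodal Nehari set has a positive mean on one small circle and a negative mean on another. The heights are bounded below in terms of the radii. We test the function against the logarithmic potentials of these two circles. For one particular ratio of the two charges, the unknown position of the outer circle cancels from the estimate. The resulting lower bound is exactly the energy of $W_\xi$, and equality forces the function to be close to $\pm W_\xi$.

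Minimization on the nodal Nehari set goes back to Castro, Cossio and Neuberger [CCN]; see also [BWW]. Truncated logarithms are Moser's functions [M], used for large exponents by Ren and Wei [RW]. Without symmetry, the least nodal energy was found in [GGP] by estimating $u_+$ and $u_-$ separately. Here the two parts must be estimated together. The form of $W_\xi$ and its constants are taken from [BIP, GY], but no result of those papers is used.

**Conventions.** We usually omit the index $p$. Constants $C$ do not depend on $p$. The notation $Y\ge e^{-o(p)}$ means $\liminf Y^{1/p}\ge1$.

## 2. Preliminaries

### The constants

Put
$$\kappa=\frac{2k}a,\qquad\gamma=1-\frac1\kappa,\qquad\lambda=\kappa\eta,\qquad N=1+\lambda\eta,\qquad Q=\frac{4NA^2}\kappa.$$
Condition (2) says that $3<\kappa<t$. We have
$$\eta=\frac2{\kappa-1},\qquad\lambda\gamma=2,\qquad N=\frac{(\kappa+1)^2}{(\kappa-1)^2},\qquad\log A=\frac12+\frac{4\kappa L}{(\kappa+1)^2}.$$
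The exponents $b=kb_k$, $c=kc_k$, $r=kr_k$ are
$$b=\frac\kappa4+\frac{2\kappa^2L}{(\kappa+1)^2},\qquad c=\frac14+\frac{(\kappa-1)^2L}{2(\kappa+1)^2},\qquad r=\frac{\kappa(\kappa-1)L}{(\kappa+1)^2}.$$
Substitution gives
$$b-\lambda r=\frac\kappa4,\qquad\lambda c-r=\frac\lambda4, \tag{4}$$
$$b-\gamma b=\tfrac12\log A,\qquad c-\gamma r=\tfrac12\log(\eta A),\qquad\log A+\lambda\eta\log(\eta A)=\tfrac12N. \tag{5}$$

The role of (2) is to ensure that
$$0<r<\min(b,c). \tag{6}$$
Indeed, $\kappa>3$ gives $L>0$, hence $r>0$, and then $b>r$ by (4). Moreover, $4(1+\eta)(c-r)=1+\eta+2\log\eta$. The right side increases with $\eta$ and vanishes at $\eta=\bar t/\sqrt e=2/(t-1)$. So it is positive when $\kappa<t$.

### The variable $z=x^k$

Until Section 5, we regard rotation-invariant functions as functions of $z=x^k\in D:=\{x^k:x\in\Omega\}$. The Dirichlet integral is conformally invariant and a point has zero capacity. Hence this identifies the rotation-invariant part of $H^1_0(\Omega)$ with $H^1_0(D)$. We extend these functions by zero.

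Fix $R$ with $D\subset\{|z|<R\}$, let $B=\{|z|<3R\}$, and put
$$\langle v,w\rangle=\frac1{2\pi}\int_B\nabla v\cdot\nabla w\,dz,\qquad\|v\|^2=\langle v,v\rangle,\qquad d\mu=\frac1k|z|^{-2\gamma}dz,$$
where $dz$ is area measure. For $v\in H^1_0(D)$,
$$\mathcal E(v):=\int_\Omega|\nabla_xv|^2dx=2\pi k\|v\|^2,\qquad\int_\Omega|x|^\alpha|v|^qdx=\int_D|v|^qd\mu.$$
Thus (3) gives $\|v\|_{L^q(\mu)}\le C\sqrt q\,\|v\|$. We abbreviate
$$m_\pm(v,E)=\int_Ev_\pm^{p+1}d\mu,\qquad m_\pm(v)=m_\pm(v,D).$$

### Truncated logarithms

For $|\xi|\le R$ and $0<\varepsilon\le R$, let
$$\ell_{\xi,\varepsilon}(z)=-\log\max(|z-\xi|,\varepsilon).$$
The distribution $-\frac1{2\pi}\Delta\ell_{\xi,\varepsilon}$ is the uniform probability measure on the circle $|z-\xi|=\varepsilon$. Hence
$$\langle v,\ell_{\xi,\varepsilon}\rangle=\text{the mean of }v\text{ on that circle}\qquad(v\in H^1_0(D)), \tag{7}$$
$$\langle\ell_{\xi,\varepsilon},\ell_{\xi',\varepsilon'}\rangle=-\log\max(|\xi-\xi'|,\varepsilon,\varepsilon')+O(1). \tag{8}$$
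To check (8), assume $\varepsilon'\le\varepsilon$ and integrate by parts. The boundary term on $\partial B$ is bounded. On the circle $|z-\xi'|=\varepsilon'$, the number $\max(|z-\xi|,\varepsilon)$ is within a factor $2$ of $\max(|\xi-\xi'|,\varepsilon)$. This proves (8), which in turn gives
$$\|\ell_{\xi,\varepsilon}-\ell_{\xi',\varepsilon'}\|^2=\log\frac{\max(|\xi-\xi'|,\varepsilon,\varepsilon')^2}{\varepsilon\varepsilon'}+O(1). \tag{9}$$

**Lemma 3.** *Let $|\xi|=e^{-(r+o(1))p}$. Then*
$$W_\xi=\frac{4A}{\kappa p}\big(\ell_{0,\delta^k}-\lambda\ell_{\xi,\beta^k}\big)+O(1/p), \tag{10}$$
*both uniformly and in $\|\cdot\|$, and $p\|W_\xi\|^2\to Q$. Moreover,*
$$W_\xi=A+o(1)\ \text{ on }K_1=\{|z|\le p\delta^k\},\qquad W_\xi=-\eta A+o(1)\ \text{ on }K_2=\{|z-\xi|\le p\beta^k\},$$
*and $m_+(W_\xi,K_1)\ge e^{-o(p)}$, $m_-(W_\xi,K_2)\ge e^{-o(p)}$.*

*Proof.* For $\nu>0$, the function $\omega_\nu(z)=-2\log(1+\min(|z|^\nu,|z|^{-\nu}))$ is bounded and has finite Dirichlet integral on $\mathbb C$. Up to additive constants, $U_1$ and $U_2$ are
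$$\tilde U_1=\tfrac4\kappa\,\ell_{0,\delta^k}+\omega_{2/\kappa}(z/\delta^k),\qquad\tilde U_2=4\,\ell_{\xi,\beta^k}+\omega_2\big((z-\xi)/\beta^k\big).$$
These are bounded in $C^1$ on compact subsets of $\mathbb C\setminus\{0\}$ as $p\to\infty$. The function $\tilde U_i-PU_i$ is harmonic in the domain and equals $\tilde U_i$ outside it. By the maximum principle and Dirichlet's principle, it is bounded both uniformly on $B$ and in $\|\cdot\|$. This proves (10).

Since $\delta^k=e^{-bp}$ and $\beta^k=e^{-cp}$, formulas (8), (6) and (4) give
$$p\|W_\xi\|^2\to\frac{16A^2}{\kappa^2}(b-2\lambda r+\lambda^2c)=\frac{16A^2}{\kappa^2}\cdot\frac{\kappa+\lambda^2}4=Q.$$
By (6), the pair $\frac1p(\ell_{0,\delta^k},\ell_{\xi,\beta^k})$ tends uniformly to $(b,r)$ on $K_1$ and to $(r,c)$ on $K_2$. So (4) gives the stated values of $W_\xi$. Finally, by (5),
$$\mu(K_1)=e^{-2(b-\gamma b+o(1))p}=(A+o(1))^{-p},\qquad\mu(K_2)=e^{-2(c-\gamma r+o(1))p}=(\eta A+o(1))^{-p}.$$
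The last two claims follow. ∎

Our aim is to find solutions $v$ with the property
$$\|v-W_\xi\|=o(p^{-1/2})\quad\text{for some }\xi=\xi_p\text{ with }|\xi|=e^{-(r+o(1))p}. \tag{$*$}$$
This says that $\inf_\xi\big(\sqrt p\,\|v-W_\xi\|+\big|r+\frac1p\log|\xi|\big|\big)\to0$. It therefore suffices to verify it along a subsequence of any given sequence $p\to\infty$. The same holds if we require $\xi>0$, or if we allow a change of sign of $v$.

## 3. The key inequality

In this section $v=v_p\in H^1_0(D)$ need not solve any equation.

**Definition.** Along a sequence $p\to\infty$, a *peak* of $v$ consists of points $\xi\in D$ and radii $0<\varepsilon\le|\xi|$ such that the finite limits
$$M=\lim\langle v,\ell_{\xi,\varepsilon}\rangle>0,\qquad g=\lim\frac1p\log\frac1\varepsilon,\qquad s=\lim\frac1p\log\frac1{|\xi|}$$
exist and satisfy
$$g-\gamma s\le\tfrac12\log M. \tag{11}$$

Note that $0\le s\le g$. Condition (11) means that $M^p\varepsilon^2|\xi|^{-2\gamma}\ge e^{-o(p)}$.

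**Lemma 4.** *Suppose that $p\|v\|^2\le C$ and $m_+(v,E)\ge e^{-o(p)}$ for measurable sets $E=E_p\subset D$. Then, along a subsequence, $v$ has a peak with $\xi\in E$.*

*Proof.* By (3), for any $J>1$,
$$\int_{\{v>J\}}v^{p+1}d\mu\le J^{-p-1}\int|v|^{2p+2}d\mu\le(C/J)^{p+1}.$$
The set $\{0<v\le J,\ |z|<e^{-Jp}\}$ contributes at most $CJ^{p+1}e^{-2Jp/\kappa}$ to $m_+(v)$. The set $\{0<v<\frac12\}$ contributes at most $C2^{-p}$. Fix $J$ so large that all three contributions are $O(2^{-p})$.

The rest of $E\cap\{v>0\}$ is covered by $O(p^2)$ sets of the form
$$Z=\{z\in E:\ h\le v\le h+\tfrac1p,\ \ \varrho\le|z|\le2\varrho\},\qquad\tfrac12\le h\le J,\quad e^{-Jp}\le\varrho\le R.$$
One of them therefore satisfies
$$(h+\tfrac1p)^{p+1}\varrho^{-2\gamma}|Z|\ge e^{-o(p)}. \tag{12}$$
Define $\varepsilon$ by $|Z|=3\pi\varepsilon^2$. Then $\varepsilon\le\varrho$.

Let $v_\varepsilon(\xi)$ be the circular mean in (7). Averaging the inequality $\|v(\cdot+y)-v\|_{L^2}\le|y|\,\|\nabla v\|_{L^2}$ over $|y|=\varepsilon$ gives
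$$\int_Z|v_\varepsilon-v|^2dz\le2\pi\varepsilon^2\|v\|^2\le|Z|\,\|v\|^2.$$
So some $\xi\in Z$ has $|v_\varepsilon(\xi)-h|\le\|v\|+\frac1p\to0$. Taking logarithms in (12),
$$\frac1p\log\frac1\varepsilon-\frac\gamma p\log\frac1{|\xi|}\le\frac12\log h+o(1).$$
The quantities $h$ and $\frac1p\log\frac1{|\xi|}$ are bounded. By this inequality and $\varepsilon\le|\xi|$, so is $\frac1p\log\frac1\varepsilon$. Pass to a subsequence along which all three converge. ∎

**Proposition 5.** *Suppose that $p\|v\|^2\le Q+o(1)$. Let $(\xi_1,\varepsilon_1)$ be a peak of $v$ and $(\xi_2,\varepsilon_2)$ a peak of $-v$, with limits $M_i,g_i,s_i$. If $s_1\ge s_2$, then*
$$s_1=b,\qquad s_2=r,\qquad\|v-W_{\xi_2}\|=o(p^{-1/2}).$$

If $s_1<s_2$, the proposition applies to $-v$ with the peaks interchanged. Thus $\{s_1,s_2\}=\{b,r\}$ in every case.

*Proof.* Put $\ell_i=\ell_{\xi_i,\varepsilon_i}$, $\Lambda=\ell_1-\lambda\ell_2$ and $d_p=\frac1p\langle\ell_1,\ell_2\rangle$. By the definition of a peak and (8),
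$$\langle v,\Lambda\rangle\to T:=M_1+\lambda M_2,\qquad\tfrac1p\|\Lambda\|^2=g_1-2\lambda d_p+\lambda^2g_2+o(1).$$
We have
$$g_1\le\kappa(g_1-\gamma s_1)\le\tfrac\kappa2\log M_1,\qquad g_2\le\gamma s_2+\tfrac12\log M_2,\qquad d_p\ge s_2-o(1). \tag{13}$$
The first two statements follow from $s_1\le g_1$ and (11). The third follows from (8), because $\max(|\xi_1-\xi_2|,\varepsilon_1,\varepsilon_2)\le|\xi_1|+|\xi_2|$ and $s_1\ge s_2$. By concavity of the logarithm,
$$\log M_1\le\log A+\frac{M_1}A-1,\qquad\log M_2\le\log(\eta A)+\frac{M_2}{\eta A}-1. \tag{14}$$

Insert (13) into the formula for $\|\Lambda\|^2$. *The terms containing $s_2$ cancel, since $\lambda\gamma=2$.* Using $\lambda^2=\kappa\lambda\eta$, then (14) and (5), we obtain
$$\frac1p\|\Lambda\|^2\le\frac\kappa2\big(\log M_1+\lambda\eta\log M_2\big)+o(1)\le\frac\kappa2\Big(\frac TA-\frac N2\Big)+o(1).$$
Since $Q=4NA^2/\kappa$, it follows that
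$$0\le p\,\Big\|v-\frac{4A}{\kappa p}\Lambda\Big\|^2\le Q-\frac{8A}\kappa T+\frac{8A^2}\kappa\Big(\frac TA-\frac N2\Big)+o(1)=o(1). \tag{15}$$

Each inequality in (13) and (14) entered (15) with a positive coefficient, so each is an equality in the limit. Thus
$$M_1=A,\quad M_2=\eta A,\quad s_1=g_1=\tfrac\kappa2\log A=b,\quad d_p\to s_2,\quad g_2=\gamma s_2+\tfrac12\log(\eta A).$$
Since $\|\ell_1\|=O(\sqrt p)$, (15) also gives $\langle v-\frac{4A}{\kappa p}\Lambda,\ell_1\rangle\to0$. This means $A=\frac{4A}\kappa(b-\lambda s_2)$. Hence $s_2=r$ by (4), and $g_2=c$ by (5).

Now (9) shows that $\|\ell_1-\ell_{0,\delta^k}\|$ and $\|\ell_2-\ell_{\xi_2,\beta^k}\|$ are $o(\sqrt p)$. The last claim follows from (15) and (10). ∎

The next lemma serves only to place $\xi$ on the positive real axis. Let
$$S_p=\{z\in D:\ \operatorname{Re}z>e^{-(b+r)p/2}\}.$$

**Lemma 6.** *Suppose that $v(\bar z)=v(z)$, that $p\|v\|^2\le Q+o(1)$, and that $m_+(v)\ge e^{-o(p)}$ and $m_-(v,S_p)\ge e^{-o(p)}$. Then $(*)$ holds with $\xi>0$, and $m_-(v,S_p)>m_-(v,D\setminus S_p)$ for large $p$.*

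*Proof.* We may argue along subsequences. By Lemma 4, $v$ has a peak $(\xi_1,\varepsilon_1)$, and $-v$ has a peak $(\xi_2,\varepsilon_2)$ with $\xi_2\in S_p$. Then $s_2\le(b+r)/2<b$, so $s_2=r$ and $s_1=b$.

Let $(\xi',\varepsilon')$ be any peak of $-v$ along a further subsequence. Since $s_1=b$, it has $s'=r$. By Proposition 5, both $W_{\xi_2}$ and $W_{\xi'}$ are within $o(p^{-1/2})$ of $v$. So (10), (9) and (6) give
$$|\xi'-\xi_2|\le e^{-(c-o(1))p}=o(|\xi_2|). \tag{16}$$
By symmetry we may take $\xi'=\bar\xi_2$. Hence $\xi:=\operatorname{Re}\xi_2>0$ satisfies $|\xi-\xi_2|\le e^{-(c-o(1))p}$. By (9) and (10) again, $(*)$ holds with this $\xi$.

By (16), every peak of $-v$ has $\xi'=(1+o(1))\xi$, so $\xi'\in S_p$ for large $p$. If $m_-(v,D\setminus S_p)\ge m_-(v,S_p)$ along a subsequence, Lemma 4 would give a peak of $-v$ outside $S_p$. This is a contradiction. ∎

## 4. Minimization

Let $X=H^1_{0,k}(\Omega)$. For the last sentence of Theorem 2, let $X$ instead be the rotation-invariant subspace of $H^1_0(\Omega)$. Define
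$$F_\pm(v)=\mathcal E(v_\pm)-m_\pm(v),\qquad\mathcal N=\{v\in X:\ v_\pm\ne0,\ F_\pm(v)=0\}.$$
Every sign-changing solution in $X$ lies in $\mathcal N$. If $v\in X$ and $v_\pm\ne0$, then
$$\hat v:=\theta_+v_+-\theta_-v_-\in\mathcal N,\qquad\text{where }\ \theta_\pm^{\,p-1}=\mathcal E(v_\pm)/m_\pm(v). \tag{17}$$
On $\mathcal N$, inequality (3) gives $m_\pm(v)^{2/(p+1)}\le Cp\,\mathcal E(v_\pm)=Cp\,m_\pm(v)$. Therefore
$$m_\pm(v)\ge(Cp)^{-\frac{p+1}{p-1}}\ge e^{-o(p)}\qquad(v\in\mathcal N). \tag{18}$$

The following is the standard argument of [CCN, BWW], with a side condition.

**Lemma 7.** *Fix $p>1$ and a measurable set $S\subset D$. If*
$$\mathcal N_S=\{v\in\mathcal N:\ m_-(v,S)\ge m_-(v,D\setminus S)\}$$
*is nonempty, then $\mathcal E$ attains its minimum on $\mathcal N_S$. Any minimizer for which the inequality is strict solves (1).*

*Proof.* A minimizing sequence has a subsequence converging to some $v$, weakly in $X$ and strongly in $L^{p+1}$. By (18), $v_\pm\ne0$. By lower semicontinuity, $F_\pm(v)\le0$, so $\theta_\pm\le1$ in (17). The side condition passes to $v$ and to $\hat v$. Hence $\hat v\in\mathcal N_S$ and $\mathcal E(\hat v)\le\mathcal E(v)$, so $\hat v$ is a minimizer.

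Let $u$ be a minimizer with strict inequality. Let $I=\frac12\mathcal E-\frac1{p+1}(m_++m_-)$ be the energy functional of (1). On $\mathcal N$ it equals $(\frac12-\frac1{p+1})\mathcal E$. Suppose that $I'(u)\varphi<0$ for some $\varphi\in X$. Choose an open ball $\mathcal U\subset X$ about $u$ in which $I'(w)\varphi<0$, $w_\pm\ne0$, and the side condition holds. Choose $h\in(0,1)$ such that
$$w_\theta=\theta_+u_+-\theta_-u_-\in\mathcal U\qquad\text{for all }\theta=(\theta_+,\theta_-)\in[1-h,1+h]^2.$$
The number $F_\pm(w_\theta)=(\theta_\pm^2-\theta_\pm^{p+1})\,\mathcal E(u_\pm)$ is positive when $\theta_\pm=1-h$ and negative when $\theta_\pm=1+h$. For small $\epsilon>0$, the functions $w_\theta+\epsilon\varphi$ lie in $\mathcal U$, and $F_\pm(w_\theta+\epsilon\varphi)$ has these same signs on the sides of the square.

By the Poincaré–Miranda theorem, two continuous functions with such signs have a common zero in the square. So $w_\theta+\epsilon\varphi\in\mathcal N_S$ for some $\theta$. But
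$$I(w_\theta+\epsilon\varphi)<I(w_\theta)=\sum_\pm\Big(\frac{\theta_\pm^2}2-\frac{\theta_\pm^{p+1}}{p+1}\Big)\mathcal E(u_\pm)\le I(u),$$
a contradiction. Thus $I'(u)$ vanishes on $X$. The gradient of $I$ at $u$ has the symmetries of $u$, so it belongs to $X$ and is zero. By elliptic regularity, $u$ is a classical solution. ∎

Let $w=W_\xi\in X$ with $\xi=e^{-rp}$. By Lemma 3, $\mathcal E(w_\pm)\le1$ for large $p$, and $m_\pm(w)\ge e^{-o(p)}$. So $\theta_\pm\le1+o(1)$ in (17), and
$$p\|\hat w\|^2\le Q+o(1). \tag{19}$$

**The solutions of Theorem 2 satisfy $(*)$.** By Lemma 7 with $S=D$, the least energy sign-changing solutions $u$ are exactly the minimizers of $\mathcal E$ on $\mathcal N$. By (19), $p\|u\|^2\le Q+o(1)$. By (18) and Lemma 4, both $u$ and $-u$ have peaks along a subsequence of any sequence $p\to\infty$. Proposition 5 gives $(*)$ after a suitable choice of sign.

**Construction of the solutions of Theorem 1.** Take $S=S_p$. The disc $K_2$ associated with $w$ lies in $S_p$ for large $p$. So Lemma 6 applies to $w$ and shows that $\hat w\in\mathcal N_S$. Let $u$ minimize $\mathcal E$ on $\mathcal N_S$. By (19) and (18),
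$$p\|u\|^2\le Q+o(1),\qquad m_+(u)\ge e^{-o(p)},\qquad m_-(u,S_p)\ge\tfrac12m_-(u)\ge e^{-o(p)}.$$
So Lemma 6 applies to $u$ as well. The side condition is therefore strict for large $p$, and $u$ is a sign-changing solution by Lemma 7. It satisfies $(*)$ with $\xi>0$. We put $\rho_p=\xi^{1/k}=e^{-(r_k+o(1))p}$.

## 5. Proof of (i)–(v)

It remains to show that solutions $u$ satisfying $(*)$ have properties (i)–(v). We return to the variable $x$ and put $\phi=u-W_\xi$. Then
$$-p\Delta W_\xi=A(f_1-\eta f_2),\qquad f_1=|x|^\alpha e^{U_1},\quad f_2=|x|^{2k-2}e^{U_2}.$$
Direct integration gives $\int_{\mathbb R^2}f_1=4\pi a$ and $\int_{\mathbb R^2}f_2=8\pi k$. By scaling, all but $o(1)$ of the integral of $f_i$ comes from $\{x:x^k\in K_i\}$.

**Proof of (iv).** The gradient estimate is $(*)$. For the uniform estimate we interpolate, in the spirit of Brezis and Gallouet [BG]. By (3), $\|u\|_{L^{4p}(\Omega)}\le C$. Also $f_i\le C^p$. Hence $\|\Delta\phi\|_{L^4(\Omega)}\le C^p$, and the $W^{2,4}$ estimate gives $\|\nabla\phi\|_\infty\le C_0^p$ for some constant $C_0$.

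Let $H=\frac12\|\phi\|_\infty$. Then $|\phi|\ge H$ on a disc of radius $HC_0^{-p}$. By (3) and $(*)$,
$$H^{1+2/p}\le C_0^2\,\|\phi\|_{L^p(\Omega)}\le C\sqrt p\,\|\phi\|\to0.$$

**Proof of (iii).** Test (1) with $u_\pm$ and use $(*)$:
$$p\,m_\pm(u)=\pm p\int_\Omega\nabla u\cdot\nabla u_\pm=\pm p\int_\Omega\nabla W_\xi\cdot\nabla u_\pm+o(1)=\pm A\int_\Omega(f_1-\eta f_2)\,u_\pm+o(1).$$
By (iv) and Lemma 3, $u$ is uniformly bounded. It tends uniformly to $A$ where $x^k\in K_1$, and to $-\eta A$ where $x^k\in K_2$. So the two limits are $4\pi aA^2$ and $8\pi k\eta^2A^2$.

**Proof of (ii).** Let $\varrho=e^{-\sigma p}$ with $0<\sigma<r/k$. On $\{x\in\overline\Omega:|x|\ge\varrho\}$, (10), (iv) and the formulas for $U_i$ give, for large $p$,
$$|u|\le C\sigma+o(1),\qquad f_1\le C\delta^a\varrho^{-a-2},\qquad f_2\le C\beta^{2k}\varrho^{-2k-2},$$
with $C$ independent of $\sigma$. Fix $\sigma$ so small that, on this set, $|u|\le\frac12$ for large $p$ and $f_1,f_2\to0$ uniformly. Then (ii) follows.

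**Proof of (i).** By the choice of $\sigma$, the function
$$\psi=-p\Delta\phi=p|x|^\alpha|u|^{p-1}u-A(f_1-\eta f_2)$$
tends to $0$ uniformly on $\{|x|\ge\varrho\}$. It is bounded in $L^1(\Omega)$, by (iii) and the inequality $|u|^p\le2|u|^{p+1}+2^{-p}$. If $G$ is the Dirichlet Green function of $\Omega$, then
$$p\phi(x)=\int_{|y|<\varrho}G(x,y)\psi(y)\,dy+o(1)\qquad\text{in }C^1(\overline\Omega). \tag{20}$$

Put $n_p=\int_{|y|<\varrho}\psi$. For $|x|=2\varrho$ and $|y|<\varrho$ we have $G(x,y)=\frac{\sigma p}{2\pi}+O(1)$. So (20) gives $\phi(x)=\frac\sigma{2\pi}n_p+O(1/p)$ at such points, and (iv) forces $n_p\to0$.

As $y\to0$, $G(\cdot,y)\to G(\cdot,0)$ in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$. Hence (20) yields $p\phi=n_pG(\cdot,0)+o(1)=o(1)$ in that space.

**Proof of (v).** The same Green representation, applied to $pW_\xi$ and combined with (i), gives
$$pu\to A(4\pi a-8\pi k\eta)\,G(\cdot,0)=-4\pi aA(\lambda-1)\,G(\cdot,0)\qquad\text{in }C^1_{\rm loc}(\overline\Omega\setminus\{0\}).$$
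Here $\lambda>1$, and the inner normal derivative of $G(\cdot,0)$ is positive on $\partial\Omega$ by Hopf's lemma. Since $u=0$ on $\partial\Omega$, (v) follows.

This completes the proofs of Theorems 1 and 2. ∎

**Remark.** The reduction in [GY] also produces, as an intermediate step, an $O(p^{-3})$ remainder relative to a three-term ansatz. That estimate is not part of their theorem, and we neither use nor reprove it.

## References

[AG] A. L. Amadori, F. Gladiali, *The Hénon problem with large exponent in the disc*, J. Differential Equations 268 (2020); arXiv:1904.05907.

[BWW] T. Bartsch, T. Weth, M. Willem, *Partial symmetry of least energy nodal solutions to some variational problems*, J. Anal. Math. 96 (2005), 1–18.

[BIP] L. Battaglia, I. Ianni, A. Pistoia, *New solutions for the Lane–Emden problem in planar domains*, J. Funct. Anal. 289 (2025), 110967; arXiv:2407.15742.

[BG] H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.

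[CCN] A. Castro, J. Cossio, J. M. Neuberger, *A sign-changing solution for a superlinear Dirichlet problem*, Rocky Mountain J. Math. 27 (1997), 1041–1053.

[GI] F. Gladiali, I. Ianni, *Quasi-radial solutions for the Lane–Emden problem in the ball*, NoDEA 27 (2020); arXiv:1709.03315.

[GS] F. Gladiali, G. Stegel, *A note on nonradial nodal solutions to the Hénon problem in the disc*, arXiv:2001.10850.

[GY] F. Gladiali, P. Yang, *New sign-changing solutions to the Hénon problem in dimension 2*, arXiv:2608.15638.

[GGP] M. Grossi, C. Grumiau, F. Pacella, *Lane–Emden problems: asymptotic behavior of low energy nodal solutions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013); arXiv:1206.3971.

[M] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.

[RW] X. Ren, J. Wei, *On a two-dimensional elliptic problem with large exponent in nonlinearity*, Trans. Amer. Math. Soc. 343 (1994), 749–763.

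[WWWZ] K. Wang, J. Wei, K. Wu, H. Zhao, *On bubble tree convergence in the two-dimensional Lane–Emden problem*, arXiv:2612.16443.
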